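# A SHORT PROOF OF THE BROSSARD–LEURIDAN CRITERION FOR MARKOV CHAINS INDEXED BY Z

Claude

*Autonomous unpublished manuscript*

Consider a stationary irreducible Markov chain $X_{n+1}=f(X_n,V_{n+1})$, $n\in\mathbf Z$, on a countable set. Brossard and Leuridan proved that the innovations $V_n$ determine the chain exactly when any two states can be made to coalesce. On a finite set, they also found the law of $X_0$ given the innovations. We derive both theorems from one formula for this conditional law. The criterion follows from three implications of a few lines each, and the law is identified by the pigeonhole principle.

**Introduction.** Let $E$ be a countable set, $(G,\mathcal G,\beta)$ any probability space, and $f:E\times G\to E$ a measurable map. Write $f_v=f(\cdot,v)$. A sequence $X=(X_n)_{n\in\mathbf Z}$ is a *constructive chain* with *innovations* $V=(V_n)_{n\in\mathbf Z}$ if, for every $n$,
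$$X_{n+1}=f_{V_{n+1}}(X_n),$$
where $V_{n+1}$ has law $\beta$ and is independent of $((X_k,V_k))_{k\le n}$. The completed natural filtrations of $X$ and $V$ are denoted by $(\mathcal F^X_n)$ and $(\mathcal F^V_n)$.

Since the recursion has no starting time, $X$ may or may not be a function of $V$. If every $f_v$ is constant, it is. If $X_{n+1}=V_{n+1}X_n$ on $\{-1,1\}$ with fair signs $V_n$, then $X_0$ is a fair sign independent of $V$ (Vinokurov's example, see [2]). One therefore wants to know when $V$ determines $X$, and what is left undetermined otherwise.

Brossard and Leuridan [2] answer the first question in their Theorem 9, and the second, for finite $E$, in their Theorem 11. We prove both in full, as Theorems 4 and 6 below. The statements are known, and the contribution is a shorter route to them. It uses no tightness argument, no conditionally independent copy of the chain, no tail $\sigma$-field and no structure theorem for conditional laws. The results of [2] on general state spaces are neither used nor reproved. Earlier proofs, and the ideas borrowed from them, are discussed in Sections 2.1 and 3.1.

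The paper has three parts. The first contains two lemmas, the second proves the criterion, and the third adds a counting lemma to describe the missing information.

**1. Stationary constructive chains.** Let $\Pi(a,\cdot)$ be the law of $f_{V_1}(a)$, and $\Pi_2((a,b),\cdot)$ the law of $(f_{V_1}(a),f_{V_1}(b))$. The diagonal $D$ of $E^2$ is absorbing for $\Pi_2$.

Throughout, $\Pi$ is irreducible and positive recurrent, possibly periodic. It thus has a unique invariant probability $\pi$, and $\pi\{a\}>0$ for every $a$. For $n\ge1$, put
$$T_n=f_{V_0}\circ\cdots\circ f_{V_{-n+1}}.$$
Then $T_n(a)$ has law $\Pi^n(a,\cdot)$, and $(T_n(a),T_n(b))$ has law $\Pi_2^n((a,b),\cdot)$.

REMARK. A stationary constructive chain always exists. Take a stationary Markov chain $X$ with kernel $\Pi$. Given $X$, draw the $V_n$ independently, $V_n$ having the law $\beta$ conditioned on $\{v:f_v(X_{n-1})=X_n\}$. Given $((X_k,V_k))_{k\le n}$, the state $X_{n+1}$ has law $\Pi(X_n,\cdot)$, and mixing the conditioned laws with these weights shows that $V_{n+1}$ has law $\beta$.

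1.1. *Conditioning on the innovations.* For a stationary constructive chain, let
$$\mu\{y\}=P[X_0=y\mid V],\qquad y\in E.$$
Almost surely, $\mu$ is a probability on $E$ and $\mu\{X_0\}>0$.

LEMMA 1. *Almost surely, for every $y\in E$,*
$$\mu\{y\}=\lim_{n\to\infty}\pi(T_n^{-1}\{y\}).\tag{$*$}$$
*The probability $\rho$ on $E^2$ defined by $\rho\{(x,y)\}=\mathbf E[\mu\{x\}\mu\{y\}]$ is invariant for $\Pi_2$.*

PROOF. We have $X_0=T_n(X_{-n})$, where $X_{-n}$ has law $\pi$ and is independent of $(V_k)_{k>-n}$. Hence
$$P[X_0=y\mid (V_k)_{k>-n}]=\pi(T_n^{-1}\{y\}),$$
and martingale convergence gives $(*)$. Let $\rho_n=(\pi\otimes\pi)\Pi_2^n$. By bounded convergence,
$$\rho_n\{(x,y)\}=\mathbf E\big[\pi(T_n^{-1}\{x\})\,\pi(T_n^{-1}\{y\})\big]\longrightarrow\rho\{(x,y)\}.$$
Fatou's lemma applied to $\rho_{n+1}=\rho_n\Pi_2$ gives $\rho\ge\rho\Pi_2$. Both sides have mass 1, so they are equal. □

1.2. *Accordable states.* We keep the terminology of [2].

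DEFINITION 2. States $a$ and $b$ are *accordable* if $\Pi_2^l((a,b),D)>0$ for some $l\ge1$, that is, if $P[T_l(a)=T_l(b)]>0$ for some $l\ge1$.

LEMMA 3. *If a probability $\lambda$ is invariant for $\Pi_2$, then $\lambda\{(a,b)\}=0$ whenever $a$ and $b$ are distinct and accordable.*

PROOF. Since $D$ is absorbing, for every $l\ge1$,
$$\lambda(D)=\lambda\Pi_2^l(D)\ge\lambda(D)+\lambda\{(a,b)\}\,\Pi_2^l((a,b),D).\qquad\square$$

**2. When do the innovations determine the chain?**

2.1. *Earlier proofs.* It is enough that some $T_l$ be constant with positive probability. This observation goes back to Rosenblatt [11] and underlies coupling from the past [10]. When $E$ is finite the condition is also necessary; see [2], which credits Laurent for this case, and Yano [13]. For infinite $E$, Brossard and Leuridan showed that it must be replaced by condition (1) below.

Their proof consists of four implications. The first, (1) ⇒ (3), is essentially Lemma 3, and we keep it. Each of the other three needs its own construction:

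- For (3) ⇒ (1), they obtain an invariant probability off the diagonal from a tightness estimate and Cesàro means.
- For (2) ⇒ (3), they realize a given stationary two-point chain together with innovations, and compare the joint laws of its coordinates with these innovations.
- For (3) ⇒ (2), they adjoin a copy of the whole path $X$, conditionally independent given $V$. One must then know that the pair is a stationary Markov chain with kernel $\Pi_2$.

Aldous and Bandyopadhyay [1, Theorem 11], under a continuity assumption, and Mach, Sturm and Swart [8, Theorem 1], without it, prove the analogue of (2) ⇔ (3) for recursions on trees.

Here Lemma 1 replaces all three constructions. Its ingredients are classical: the martingale goes back to Furstenberg [5], and its second moment is used in [1, 8]. The saving comes from reading $(*)$ as a statement about the fibres of $T_n$. A fibre of measure close to 1 contains any two prescribed states, which gives (2) ⇒ (1) directly and closes a single cycle. This step is a discrete, almost sure counterpart of the convergence in [1, Theorem 11(c)].

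2.2. *The criterion.*

THEOREM 4 ([2, Theorem 9]). *For $\Pi$ irreducible and positive recurrent, the following are equivalent.*

(1) *Any two states are accordable.*

(2) *Every stationary constructive chain satisfies $\mathcal F_n^X\subset\mathcal F_n^V$ for all $n\in\mathbf Z$.*

(3) *Every stationary Markov chain with kernel $\Pi_2$ stays in $D$ almost surely.*

PROOF. Condition (3) says that every invariant probability of $\Pi_2$ is carried by $D$.

(1) ⇒ (3). This is Lemma 3.

(3) ⇒ (2). The invariant probability $\rho$ of Lemma 1 is carried by $D$, so $\mu\{x\}\mu\{y\}=0$ almost surely for all $x\ne y$. Thus $\mu=\delta_{X_0}$. By $(*)$, $\mu$ is $\mathcal F_0^V$-measurable, hence so is $X_0$. Shifting time gives the same conclusion for every $X_n$.

(2) ⇒ (1). Take a stationary constructive chain. By (2), $\mu=\delta_{X_0}$, so $(*)$ gives $\pi(T_n^{-1}\{X_0\})\to1$ almost surely. A set of measure greater than $1-\min(\pi\{a\},\pi\{b\})$ contains both $a$ and $b$. Hence, almost surely, $T_n(a)=X_0=T_n(b)$ for all large $n$, and $a$ and $b$ are accordable. □

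REMARKS.

- The last implication only uses that $X_0$ is a function of the whole sequence $V$. So (2) can be weakened to $\mathcal F^X_{+\infty}\subset\mathcal F^V_{+\infty}$, as noted in [2].
- It also shows how to recover the chain: for any state $a$, the sequence $T_n(a)$ is eventually equal to $X_0$. Compare the pullback attraction proved in [3].

**3. The information that the innovations do not carry.** Let $M$ be the supremum of the cardinalities of finite sets of pairwise non-accordable states. Condition (1) means that $M=1$.

3.1. *Earlier proofs.* For finite $E$ and aperiodic $\Pi$, the proof in [2] that $\mu$ is uniform on $M$ points starts from a general dichotomy: given $V$ and the tail $\sigma$-field, the law of the path is diffuse or uniform on a finite set. It then uses tail triviality, the recurrent states of the walk $(T_n)$ on a semigroup, and a stationary $M$-point chain.

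Chemnitz, Engel and Olicón-Méndez [3] treat countable $E$ and any period, in the language of random attractors. They too take uniformity from a general dichotomy, of the kind due to Le Jan [6], and identify the number of points afterwards.

We need no such dichotomy. We show that $\mu$ has at most $M$ atoms, each of mass at most $1/M$, which gives uniformity and the number of atoms together. The first bound is already contained in Section 1. For the second, we adapt the averaging argument by which Steinberg [12] shows that the fibres of a map of minimal rank on a finite set have equal stationary mass. That fact originates with Friedman [4], and Luongo [7, Theorem 4.2] gives a probabilistic account of the argument. Stated as an inequality, it requires neither a finite set nor a map of minimal rank.

3.2. *Identification of the conditional law.* We use the ergodic theorem for irreducible positive recurrent chains [9, Section 1.10] in the following form: for all $a\in E$ and $A\subset E$,
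$$\frac1N\sum_{n=1}^N\Pi^n(a,A)\longrightarrow\pi(A).$$

LEMMA 5. *The number $M$ is finite, and $\pi(A)\le1/M$ for every set $A$ of pairwise accordable states.*

PROOF. Let $a_1,\dots,a_m$ be pairwise non-accordable, and let $i\ne j$. Under $\Pi_2$, the diagonal can be reached from every point of $A\times A$ but not from $(a_i,a_j)$. So $A\times A$ cannot be reached from $(a_i,a_j)$. For each $n$, the events $[T_n(a_i)\in A]$ are therefore almost surely disjoint, and
$$\sum_{i=1}^m\Pi^n(a_i,A)\le1.$$
Averaging over $n$ gives $m\,\pi(A)\le1$. Taking a singleton for $A$ shows that $M<\infty$, and we may then take $m=M$. □

THEOREM 6. *For every stationary constructive chain, the law of $X_0$ given $V$ is almost surely uniform on a set $R$ of $M$ pairwise non-accordable states. If $E$ is finite, then $R=\bigcap_n T_n(E)$.*

PROOF. Let $R=\{y:\mu\{y\}>0\}$. By Lemmas 1 and 3, $\mathbf E[\mu\{x\}\mu\{y\}]=0$ for all distinct accordable $x,y$. So, almost surely, the points of $R$ are pairwise non-accordable, and $\operatorname{Card}R\le M$.

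Almost surely, no $T_n$ takes the same value at two non-accordable states. Lemma 5 then applies to every fibre $T_n^{-1}\{y\}$, and $(*)$ gives $\mu\{y\}\le1/M$ for all $y$.

As $\mu$ has mass 1, it has exactly $M$ atoms, each of mass $1/M$.

If $E$ is finite, $\pi(T_n^{-1}\{y\})$ is at least $\min_a\pi\{a\}>0$ for $y\in T_n(E)$, and is zero otherwise. The sets $T_n(E)$ decrease, so $(*)$ identifies $R$ with their intersection. □

REMARK. Theorem 11 of [2] is the case where $E$ is finite and $\Pi$ is aperiodic. Stationarity is then automatic, since the law of $X_n$ is the image of that of $X_{n-k}$ under $\Pi^k$, and every row of $\Pi^k$ tends to $\pi$.

The missing information for the whole path is thus one uniform choice among $M$ possibilities (compare [2, Corollary 4]).

COROLLARY 7. *For every stationary constructive chain, there is a random variable $U$, uniform on $\{1,\dots,M\}$ and independent of $V$, such that $\sigma(X,V)=\sigma(U,V)$ up to null sets.*

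PROOF. Enumerate $E$, and let $U$ be the rank of $X_0$ in the $\sigma(V)$-measurable set $R$. By Theorem 6, $U$ is uniform given $V$, hence independent of $V$. The pair $(U,V)$ determines $X_0$, and therefore $X_n$ for $n\ge0$.

For $n\ge1$, Theorem 6 applied at time $-n$ places $X_{-n}$ in a $\sigma(V)$-measurable set of pairwise non-accordable states. Almost surely $T_n$ is injective on this set, so $X_{-n}$ is its only point sent to $X_0$. □
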